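\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caO}{\mathcal O}
\newcommand{\caE}{\mathcal E}
\newcommand{\caK}{\mathcal K}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp Poisson approximation without long cycles]{Sharp Poisson approximation for random permutations without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the numbers of cycles of lengths $1,\dots,b$ in a uniform random permutation of $n$ points that is conditioned to have no cycle longer than $\alpha$. For all values of $b$, $\alpha$ and $n$, we determine up to absolute constants their total variation distance from independent Poisson variables, both with the classical means and with the means given by the saddle point. When $\alpha=o(n)$ we also obtain leading constants, the thresholds and limit profiles at which the two approximations break down, the order of the best possible Poisson approximation, and a criterion for general sets of cycle lengths. The results for $\alpha=o(n)$ hold for every Ewens measure.
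\end{abstract}

\maketitle

\section{Introduction}

The short cycles of a uniform random permutation of $n$ points are almost independent. Let $C_j$ be the number of cycles of length $j$. Arratia and Tavar\'e \cite{AT} proved that the total variation distance between $(C_1,\dots,C_b)$ and independent Poisson variables with means $1,\frac12,\dots,\frac1b$ tends to zero exactly when $b=o(n)$, and that it decays superexponentially in $n/b$. Finer estimates can be found in \cite{MP17}, and the theory for the Ewens measure and other logarithmic structures in \cite{ABT,AST}.

Less is known when all cycles are required to have length at most $\alpha$. Betz, Sch\"afer and Zeindler \cite[Theorem 2.2]{BSZ} assumed that $n^{a_1}\le\alpha\le n^{a_2}$ with $0<a_1\le a_2<1$, and bounded the same distance by
\begin{equation}\label{old1}
\caO\Big(\frac\alpha n+\frac{b\log n}{\alpha}\Big)\qquad\text{for } b=o(\alpha/\log n).
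\end{equation}
Betz, M\"uhlbauer, Sch\"afer and Zeindler \cite{BMSZ} allowed Ewens weights and replaced the Poisson means by those coming from the saddle point. For the same range of $\alpha$ and every $\varepsilon>0$, they bounded this second distance by
\begin{equation}\label{old2}
\caO\Big(n^{\varepsilon}\Big(\frac\alpha n\Big)^{5/12}\Big)\ \text{ for } b=o(\alpha),
\qquad
\caO\Big(\frac\alpha n+\frac{b\log n}{n^{5/12}\alpha^{7/12}}\Big)\ \text{ for } b=o(\alpha/\log n).
\end{equation}
These appear to be the strongest results available. A bound stated by Judkovich \cite{Ju} is discussed in Remark~\ref{rem:final}.

Here we find the true order of both distances, with no growth condition on $\alpha$ or $b$ (Theorem~\ref{thm:order}). Put $u=n/\alpha$ and suppose for the moment that $u\to\infty$. The first distance has order $\min\{1,b\log(u)/\alpha\}$, so the term $\alpha/n$ in \eqref{old1} can be removed and the other term cannot. The second distance is at most $u^{-1+o(1)}$ for $b=o(\alpha)$, and it tends to zero far beyond that range: for $b\le\alpha-2$ it does so if and only if $\alpha-b$ is of larger order than $\alpha/\log u$. Theorems~\ref{thm:classical}--\ref{thm:bounded} give the leading constants and the limits in the two critical windows. No other choice of Poisson means extends the range (Theorem~\ref{thm:best}). More generally, apart from a parity-type obstruction when $\alpha<\log n$, the cycle counts in a set of lengths are asymptotically independent Poisson variables exactly when the cycles concerned cover a vanishing fraction of the points (Theorem~\ref{thm:sets}).

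As in \cite{AT,BSZ}, we start from the density of the cycle counts with respect to a Poisson law, and we expand it to second order. The linear term is of the kind found by Arratia, Stark and Tavar\'e \cite{AST}. The quadratic term and the Gaussian profile are of the kind found by Diaconis and Freedman \cite{DF} for conditioned i.i.d.\ variables. Our Fourier analysis is a version of the saddle-point method of Manstavi\v cius and Petuchovas \cite{MP16}; related local estimates for smooth integers are due to Gorodetsky \cite{Go}. The main difficulty is that the distances can be far smaller than the error term of the saddle-point method. We overcome it by showing that the error term is itself smooth, using the size-bias recursion familiar from \cite{ABT}. Lower bounds come from colouring the cycles at random.

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:saddle} we derive the expansion of the density, and in Section~\ref{sec:proofs} we deduce the theorems.

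\section{Main results}\label{sec:results}

\subsection{Notation and standing assumptions}
Fix $\vartheta>0$ and let $2\le\alpha\le n$ be integers. Under $\bbP_{n,\alpha}$, each permutation of $n$ points with no cycle longer than $\alpha$ has probability proportional to $\vartheta^{\#\text{cycles}}$. The uniform case is $\vartheta=1$. Let $u=n/\alpha$, let $x$ be the positive solution of
\[
\vartheta\sum_{j=1}^\alpha x^j=n,\qquad\text{and put}\qquad
\mu_j=\frac{\vartheta x^j}{j},\qquad \sigma^2=\sum_{j=1}^\alpha j^2\mu_j .
\]
For a nonempty set $B\subset\{1,\dots,\alpha\}$ let
\[
v_B=\sum_{j\in B}j^2\mu_j,\qquad \kappa_B=v_B/\sigma^2 .
\]
Let $(Z_j)$ and $(Y_j)$ be sequences of independent variables with $Z_j\sim\Poi(\vartheta/j)$ and $Y_j\sim\Poi(\mu_j)$. We consider the total variation distance $\sup_A|P(A)-Q(A)|$ between the law $P$ of $(C_j)_{j\in B}$ under $\bbP_{n,\alpha}$ and a law $Q$. We denote it by $d_B$ if $Q$ is the law of $(Z_j)_{j\in B}$, and by $\hat d_B$ if $Q$ is the law of $(Y_j)_{j\in B}$. Its infimum over all products $Q$ of Poisson laws is $d_B^*$. All three quantities are nondecreasing in $B$. The subscript $b$ stands for $B=\{1,\dots,b\}$, and
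\[
U_b=\sum_{j\le b}jZ_j,\qquad W_b=\sum_{j\le b}j(Y_j-\mu_j),\qquad H_b=\sum_{j\le b}\frac1j .
\]
We write $f\lesssim g$ for $f=\caO(g)$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Unless stated otherwise, constants depend only on $\vartheta$, and $u_0$ is a sufficiently large constant. In limit statements, $\alpha$, $b$ and $B$ may depend on $n$.

\subsection{Order of the distances}
Let $d_b^{\rm free}$ be the value of $d_b$ for $\vartheta=1$ and $\alpha=n$. This is the distance for unconstrained permutations studied in \cite{AT,MP17}.

\begin{thm}\label{thm:order}
Let $\vartheta=1$ and $1\le b\le\alpha\le n$. The following hold with absolute constants.
\begin{itemize}
\item[(a)] If $b\le n-\alpha$, then
\[
d_b\asymp\min\Big\{1,\frac{b\log(2u)}{\alpha}\Big\},
\qquad
\hat d_b\asymp
\begin{cases}\kappa_b+\sqrt{\kappa_b/u}&\text{if } b\le\alpha-2,\\ 1&\text{if } b\ge\alpha-1.\end{cases}
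\]
\item[(b)] If $b>n-\alpha$, then $d_b\asymp\hat d_b\asymp\frac{n-\alpha}{n}+d_b^{\rm free}$.
\end{itemize}
Part {\rm(a)} holds for every $\vartheta>0$, with constants depending on $\vartheta$, provided that $u\ge u_0$.
\end{thm}

\subsection{Leading constants and limit profiles}
Put $I(c)=\int_0^c(\ee^y-1)y^{-1}\dd y$, and let $X$ have the generalised Dickman law, given by $\bbE\,\ee^{cX}=\ee^{\vartheta I(c)}$.

\begin{thm}\label{thm:classical}
Let $u\to\infty$ and suppose that $b\log(u)/\alpha\to c\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $c=0$, then $d_b\sim\frac{\log u}{2\alpha}\,\bbE|U_b-\vartheta b|$.
\item[(b)] If $0<c<\infty$ and $b\to\infty$, then $d_b\to\bbE\big(1-\ee^{cX-\vartheta I(c)}\big)_+$. If instead $b$ is fixed, the limit is the distance between $\bigotimes_{j\le b}\Poi(\vartheta\ee^{cj/b}/j)$ and $\bigotimes_{j\le b}\Poi(\vartheta/j)$.
\item[(c)] If $c=\infty$, then $d_b\to1$.
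\end{itemize}
\end{thm}

For $\vartheta=1$ we have $\bbP[U_b=k]=\ee^{-H_b}$ for $0\le k\le b$, and therefore
\begin{equation}\label{absU}
\bbE|U_b-b|=2\,\bbE(b-U_b)_+=b(b+1)\ee^{-H_b}.
\end{equation}

For $0\le t\le1$, let $D(t)$ be the total variation distance between the normal laws $\mathcal N(0,1-t)$ and $\mathcal N(0,1)$. In particular $D(1)=1$.

\begin{thm}\label{thm:tilted}
Let $u\to\infty$ and $b\le\alpha-2$, and suppose that $(\alpha-b)\log(u)/\alpha\to c\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $c=\infty$, then $\hat d_b\to0$ and
\[
\hat d_b\sim\frac{1}{4n\alpha}\,\bbE\big|W_b^2-\alpha W_b-v_b\big| .
\]
In particular, $\hat d_b\sim\bbE|W_b|/(4n)$ if $v_b/\alpha^2\to0$, and $\hat d_b\sim\kappa_b/\sqrt{2\pi\ee}$ if $v_b/\alpha^2\to\infty$.
\item[(b)] If $c<\infty$, then $\hat d_b\to D(\ee^{-c})$.
\end{itemize}
\end{thm}

To compare with \eqref{old1} and \eqref{old2}, take $\vartheta=1$ and $\alpha=\lfloor n^\beta\rfloor$ with $0<\beta<1$. Then $x^\alpha\sim u\log u$ by \cite[Lemma 4.1]{BSZ}, and there are the following regimes.\\
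(1) If $b\to\infty$ and $b=o(\alpha/\log n)$, then, with Euler's constant $\gamma$,
\[
d_b\sim\frac{\ee^{-\gamma}(1-\beta)}{2}\,\frac{b\log n}{\alpha},\qquad
\hat d_b\sim\frac{\ee^{-\gamma}}{4}\,\frac bn .
\]
(2) If $b=o(\alpha)$, then $v_b\le\alpha^2u^{o(1)}$, and so $\hat d_b\le u^{-1+o(1)}$.\\
(3) If $b=\lfloor y\alpha\rfloor$ with $0<y<1$, then $\hat d_b\sim y\,(u\log u)^{y-1}/\sqrt{2\pi\ee}$.\\
(4) If $b=\alpha+\lfloor\alpha\log t/\log u\rfloor$ with $0<t<1$, then $\hat d_b\to D(t)$. This is the window in which the limit shape of \cite{BSZ} is observed.

For bounded $u$ the constants involve the Dickman function $\rho$. It is continuous, equals $1$ on $[0,1]$, and satisfies $t\rho'(t)=-\rho(t-1)$ for $t>1$. For $t\ge1$ define $r(t)$ and $\xi(t)$ by
\[
r(t)=\frac{\rho(t-1)}{t\rho(t)},\qquad\int_0^1\ee^{\xi(t)y}\,\dd y=t .
\]

\begin{thm}\label{thm:bounded}
Let $\vartheta=1$, let $u$ be bounded and let $b=o(n-\alpha)$. Then $r(u)>\xi(u)$, and
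\[
d_b\sim\frac{r(u)}{2\alpha}\,b(b+1)\ee^{-H_b},\qquad
\hat d_b\sim\frac{r(u)-\xi(u)}{2\alpha}\,b(b+1)\ee^{-H_b}.
\]
\end{thm}

\subsection{Other means and other sets of lengths}
The term $\sqrt{\kappa_b/u}$ in Theorem~\ref{thm:order} can be removed by adjusting the means. The term $\kappa_b$ reflects dependence between the cycle counts.

\begin{thm}\label{thm:best}
If $u\ge u_0$ and $b\le\alpha-2$, then $d_b^*\asymp\kappa_b$. If in addition $b\ge2$ and $\alpha\ge\log n$, then the law of $(C_1,\dots,C_b)$ has distance $\gtrsim\kappa_b$ from every product measure.
\end{thm}

In regime (1), for instance, the best approximation has error of order $b^2/(n\alpha)$.

\begin{thm}\label{thm:sets}
Let $B\subset\{1,\dots,\alpha\}$ be nonempty, and assume that $\alpha\ge\log n$ or that $\alpha-1\notin B$. Then $\hat d_B\lesssim\kappa_B+\sqrt{\kappa_B/u}$ for $u\ge u_0$. If $u\to\infty$, the following four statements are equivalent:
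\[
\hat d_B\to0,\qquad d_B^*\to0,\qquad\kappa_B\to0,\qquad\frac1n\sum_{j\in B}j\,\bbE_{n,\alpha}[C_j]\to0 .
\]
\end{thm}

\begin{rem}\label{rem:final}
(1) Some assumption is needed in Theorem~\ref{thm:sets}. For fixed $\alpha$ we have $\kappa_{\alpha-1}\to0$, but $\hat d_{\alpha-1}\asymp1$ because $\sum_{j<\alpha}jC_j\equiv n\pmod\alpha$.\\
(2) For $\vartheta=1$ and $\alpha\ge\sqrt{n\log n}$, Theorem 1 of the preprint \cite{Ju} states a bound on $d_b$ which is $\caO(1/n)$ when $b=1$ and $\alpha=\lfloor n^{2/3}\rfloor$. It cannot hold in that form, since Theorem~\ref{thm:order} gives $d_1\asymp n^{-2/3}\log n$ there. The argument in \cite{Ju} approximates the probability that a given point lies in a $j$-cycle by $1/n$ also for $j$ close to $\alpha$, where this probability is asymptotic to $x^j/n$.\\
(3) For bounded $u$ we treat only $\vartheta=1$, and we do not determine $d_b^*$.
\end{rem}

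\section{Generating functions and the saddle-point method}\label{sec:saddle}

We begin with two facts about Poisson variables.

\begin{lem}\label{lem:poisson}
Let $X_j\sim\Poi(\lambda_j)$, $1\le j\le b$, be independent, and let $V=\sum_j j(X_j-\lambda_j)$ have variance $v>0$.
\begin{itemize}
\item[(a)] We have $\bbE V^4\le3v^2+b^2v$ and $v^2/(3v+b^2)\le(\bbE|V|)^2\le v$.
\item[(b)] Let $M$ be the density of $\bigotimes_j\Poi(\lambda_j\ee^{\tau j})$ with respect to $\bigotimes_j\Poi(\lambda_j)$. If $b^2\le Kv$ and $\tau^2v\le K$, then $\bbE|M-1-\tau V|\lesssim\tau^2v$, with a constant depending only on $K$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $\bbE V^4=3v^2+\sum j^4\lambda_j$ and H\"older's inequality $v^3\le(\bbE|V|)^2\,\bbE V^4$. For (b), note that $|\tau|b\le K$, and put $S=\sum\lambda_j(\ee^{\tau j}-1)^2\lesssim\tau^2v$. We have $\bbE M^2=\ee^S$ and $\bbE[MV]=\sum j\lambda_j(\ee^{\tau j}-1)$. Hence
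\[
\bbE(M-1-\tau V)^2=\ee^S-1-S+\sum_j\lambda_j(\ee^{\tau j}-1-\tau j)^2\lesssim\tau^4(v^2+b^2v)\lesssim\tau^4v^2.\qedhere
\]
\end{proof}

In the rest of this section $u\ge u_0$. In particular $x>1$.

\begin{lem}\label{lem:saddle}
We have $\alpha\log x=\log u+\caO(\log\log u)$ and $x^\alpha\lesssim u\log u$, and
\begin{equation}\label{nbounds}
x^\alpha/\log x\lesssim n\lesssim x^\alpha(1+1/\log x).
\end{equation}
Moreover, $\sum_j j^p\mu_j=n\alpha^{p-1}(1+\caO(1/\log u))$ for $p=2,3$, and
\begin{equation}\label{kappa}
\kappa_B=\frac1n\sum_{j\in B}j\mu_j+\caO\Big(\frac1{\log u}\Big),\qquad
\kappa_b=x^{b-\alpha}+\caO\Big(\frac1{\log u}\Big).
\end{equation}
\end{lem}

\begin{proof}
Comparison with an integral and with a geometric series gives
\[
\frac{x^\alpha-1}{\log x}\le\frac n\vartheta\le x^\alpha\min\Big\{\alpha,\ 1+\frac1{x-1}\Big\}.
\]
Thus $\zeta=\alpha\log x$ satisfies $(\ee^\zeta-1)/\zeta\le u/\vartheta\le\ee^\zeta$. The claims up to \eqref{nbounds} follow. Under the probability weights $j\mu_j/n$, the variable $\alpha-j$ has a truncated geometric law, with mean at most $1/(x-1)\lesssim\alpha/\log u$. This gives the remaining claims, because $n^{-1}\sum_{j\le b}j\mu_j=(x^b-1)/(x^\alpha-1)$.
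\end{proof}

\subsection{Marked cycles}
By Cauchy's formula, $\bbP_{n,\alpha}[C_j=c_j\text{ for all }j]$ is proportional to $\prod_j(\vartheta/j)^{c_j}/c_j!$ on the set where $\sum jc_j=n$. On this set $\prod_jx^{jc_j}$ is constant. So $(C_j)_{j\le\alpha}$ has the law of $(Y_j)_{j\le\alpha}$ conditioned on $\sum_{j\le\alpha}jY_j=n$.

Given $\omega\in[0,1]^\alpha$, mark each $j$-cycle independently with probability $\omega_j$, and let $C_j^\omega$ count the marked $j$-cycles. The choice $\omega=\one_B$ recovers $(C_j)_{j\in B}$. Applying the same marking to two laws does not increase their distance. In the Poisson model, marking splits $Y_j$ into independent variables $Y_j^\omega\sim\Poi(\omega_j\mu_j)$ and $Y_j'\sim\Poi(\nu_j)$, where $\nu_j=(1-\omega_j)\mu_j$. Put
\begin{gather*}
T=\sum_j jY_j^\omega,\qquad T'=\sum_j jY_j',\qquad p(k)=\bbP[T'=k],\\
m=\bbE T,\qquad W=T-m,\qquad v=\bbE W^2,\qquad\kappa=v/\sigma^2,\qquad s^2=\operatorname{Var}T'=\sigma^2-v .
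\end{gather*}
The density of $(C_j^\omega)$ with respect to $(Y_j^\omega)$ is
\begin{equation}\label{density}
L=p(n-T)/P,\qquad\text{where}\quad P=\bbE\,p(n-T)=\bbP[T+T'=n].
\end{equation}
The number $P$ does not depend on $\omega$. Since $x\ge1$,
\begin{equation}\label{mass}
\Big(\sum_j\omega_j\Big)^2\le2\sum_j j\omega_j\le2v/\vartheta .
\end{equation}
In particular $b^2\lesssim v_b$, so $\bbE|W_b|\asymp\sqrt{v_b}$ by Lemma~\ref{lem:poisson}. We shall also use the size-bias identity $\bbE[Xh(X)]=\lambda\,\bbE h(X+1)$ for $X\sim\Poi(\lambda)$, and we write $w=\max_j j\mu_j=\vartheta x^\alpha$.

For $0<\delta\le\frac12$ let
\[
\ell=\max\{2,\lfloor\delta/\log x\rfloor\},\qquad J=\{\alpha-\ell+1,\dots,\alpha\}\subset[\alpha/2,\alpha].
\]
We call $\omega$ \emph{$\delta$-admissible} if $\omega_j>1-\delta$ for at most $\ell/8$ indices $j\in J$. If $\delta=\frac12$ we simply say \emph{admissible}. Every $\omega$ with $\max_j\omega_j\le1-\delta$ is $\delta$-admissible. In statements about $\delta$-admissible $\omega$, the constants and $u_0$ may depend on $\delta$.

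We have $\ell\gtrsim1+1/\log x$, and $x^j\ge x^{\alpha-1}/\ee$ for $j\in J$. Hence \eqref{nbounds} gives
\begin{equation}\label{window}
\mu_\alpha\gtrsim u/\ell,\qquad\mu_j\gtrsim u/(\ell x)\quad(j\in J).
\end{equation}

\begin{lem}\label{lem:adm}
{\rm(a)} There is $c_0>0$ such that $\one_B$ is admissible whenever $\kappa_B\le c_0$ and either $\alpha\ge\log n$ or $\alpha-1\notin B$.\\
{\rm(b)} For each $\varepsilon>0$ there is $\delta>0$ such that $\one_{\{1,\dots,b\}}$ is $\delta$-admissible whenever $b\le\alpha-2$ and $\kappa_b\le1-\varepsilon$.
\end{lem}

\begin{proof}
(a) Let $x_1=\ee\max\{1,1/\vartheta\}$. Since $\vartheta x^\alpha\le n$, we have $x\le x_1$ whenever $\alpha\ge\log n$. If $x\le x_1$, then \eqref{window} gives $|B\cap J|\lesssim\kappa_B\ell$, which suffices. If $x>x_1$, then $J=\{\alpha-1,\alpha\}$ and $\alpha-1\notin B$. In this case $\alpha^2\mu_\alpha\gtrsim\sigma^2$, so also $\alpha\notin B$ when $c_0$ is small.

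(b) By \eqref{nbounds}, $\varepsilon\le1-\kappa_b\le(\alpha-b)\alpha w/\sigma^2\lesssim(\alpha-b)\log x$. So $\ell\le\alpha-b$ for small $\delta$.
\end{proof}

\begin{lem}\label{lem:minor}
If $\omega$ is $\delta$-admissible, then $s^2\asymp\sigma^2\asymp n\alpha$, and
\[
\sum_{j\in J}\nu_j(1-\cos jt)\gtrsim u^{1/3}\qquad\text{for }\pi/\alpha\le|t|\le\pi .
\]
\end{lem}

\begin{proof}
Call $j\in J$ good if $\omega_j\le1-\delta$. If $\ell<8$, then $\alpha$ is good. If $\ell\ge8$, then $x\le\ee$ and at least $\ell/2$ indices are good. In both cases \eqref{window} gives $s^2\gtrsim\alpha^2u=n\alpha$.

Let $\pi/\alpha\le t\le\pi$ and $h=\min\{\lfloor\ell/2\rfloor,\lfloor\pi/t\rfloor\}\ge1$. Then $1/\log u\lesssim ht\le\pi$. There are at least $\ell-h-\ell/4\ge\ell/4$ pairs $(j,j+h)$ of good indices, and each index lies in at most two of them. Each pair satisfies
\[
(1-\cos jt)+(1-\cos(j+h)t)\ge2-2\cos(ht/2)\gtrsim(\log u)^{-2}.
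\]
By \eqref{window}, the sum in the lemma is $\gtrsim u/(x\log^2u)$. Finally, $x\le x^{\alpha/2}\lesssim(u\log u)^{1/2}$.
\end{proof}

\subsection{The local probabilities}
Let $\omega$ be $\delta$-admissible. The generating function of $T'$ on the unit circle is $\phi(t)=\exp\sum_j\nu_j(\ee^{\ii jt}-1)$. With $t_0=\pi/\alpha$, we write $p=f+\caE$, where
\[
f(k)=\frac1{2\pi}\int_{-t_0}^{t_0}\phi(t)\ee^{-\ii kt}\,\dd t .
\]
The function $f$ is defined for all real $k$. Put $F(y)=f(n-m-y)$ and $\lambda=\sum_j j^3\nu_j$.

\begin{lem}\label{lem:smooth}
Uniformly in $y\in\mathbb R$, we have $\sqrt{2\pi}\,sF(y)=\ee^{-y^2/(2s^2)}+\caO(u^{-1/2})$ and $F'''(y)=\caO(s^{-4})$. Furthermore,
\[
\sqrt{2\pi}\,sF'(0)=\frac{\lambda}{2s^4}+\caO\Big(\frac1{us}\Big),\qquad
\sqrt{2\pi}\,sF''(0)=-\frac{1+\caO(1/u)}{s^2}.
\]
\end{lem}

\begin{proof}
We have $F(y)=\frac1{2\pi}\int_{-t_0}^{t_0}\psi(t)\ee^{\ii ty}\dd t$ with $\psi(t)=\exp\sum_j\nu_j(\ee^{\ii jt}-1-\ii jt)$. For $|t|\le t_0$, the inequality $1-\cos jt\ge2j^2t^2/\pi^2$ gives
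\begin{equation}\label{major}
|\phi(t)|=|\psi(t)|\le\ee^{-2s^2t^2/\pi^2}.
\end{equation}
This proves the bound on $F'''$. The exponent of $\psi$ is $-s^2t^2/2-\ii\lambda t^3/6+\caO(\alpha^2s^2t^4)$, where $\lambda\le\alpha s^2$. We apply the inequality
\begin{equation}\label{exp}
|\ee^z-\ee^{z_0}(1+z-z_0)|\le|z-z_0|^2\max\{|\ee^z|,|\ee^{z_0}|\}
\end{equation}
with $z$ equal to this exponent and $z_0=-s^2t^2/2$. For $|t|\le t_0$ this yields
\[
\psi(t)=\ee^{-s^2t^2/2}\Big(1-\frac{\ii\lambda t^3}{6}\Big)+\caO\Big((\alpha^2s^2t^4+\alpha^2s^4t^6)\,\ee^{-2s^2t^2/\pi^2}\Big).
\]
The error term contributes $\caO(\alpha^2s^{-l-3})=\caO(u^{-1}s^{-l-1})$ to $F^{(l)}(y)$ for $l\le2$. Since $st_0\asymp\sqrt u$, the main term can be integrated over $\mathbb R$ at the same cost. The Gaussian integrals give the stated values.
\end{proof}

From now on $\eta$ stands for a quantity of the form $C\exp(-cu^{1/3})$, with positive constants that may change from one occurrence to the next. It therefore absorbs powers of $u$, $w$ and $\sigma/\alpha$. Part (b) of the next lemma is what allows us to detect distances much smaller than $\eta$.

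\begin{lem}\label{lem:rest}
{\rm(a)} For all integers $k\ge\alpha$ we have $|\caE(k)|\le\eta/\alpha$.\\
{\rm(b)} For each integer $k_0\ge3\alpha$ there are $A_0,A_1$ with $|A_0|\le\eta/\alpha$ and $|A_1|\le\eta/\alpha^2$ such that, for all integers $k\ge3\alpha$,
\[
|\caE(k)-A_0-A_1(k-k_0)|\le\eta\,\alpha^{-3}\big((k-k_0)^2+v\big).
\]
\end{lem}

\begin{proof}
(a) Let $N=\sum_{j\in J}Y_j'$ and $G(t)=\sum_{j\in J}\nu_j\ee^{\ii jt}$. By Lemma~\ref{lem:minor}, $N$ is Poisson with mean $G(0)\gtrsim u^{1/3}$, so $\bbP[N\le1]\le\eta$. Write $\phi=\phi_1+\phi_2$ with $\phi_1(t)=\bbE[\ee^{\ii tT'};N\le1]$. Then
\[
\caE(k)=\bbP[T'=k,\,N\le1]-\frac1{2\pi}\int_{|t|\le t_0}\phi_1(t)\ee^{-\ii kt}\dd t+\frac1{2\pi}\int_{t_0<|t|\le\pi}\phi_2(t)\ee^{-\ii kt}\dd t .
\]
The size-bias identity gives
\[
k\,\bbP[T'=k,\,N\le1]\le\sum_j j\nu_j\,\bbP[T'=k-j,\,N\le1]\le w\,\bbP[N\le1].
\]
So the first term is at most $\eta/\alpha$. The same holds for the second, because $|\phi_1|\le\bbP[N\le1]$. For $t_0<|t|\le\pi$, inequality \eqref{exp} and Lemma~\ref{lem:minor} give
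\[
|\phi_2(t)|\le\ee^{-G(0)}\big|\ee^{G(t)}-1-G(t)\big|\le\eta\,|G(t)|^2 .
\]
By Parseval's identity, $\frac1{2\pi}\int_{-\pi}^\pi|G|^2=\sum_{j\in J}\nu_j^2\le4w^2/\alpha$. This bounds the third term.

(b) For functions $h$ on the integers and $k\ge1$, define
\[
\caK h(k)=\frac1k\sum_{j=1}^\alpha j\mu_j\,h(k-j),\qquad
\caK_\omega h(k)=\frac1k\sum_{j=1}^\alpha j\omega_j\mu_j\,h(k-j).
\]
The size-bias identity says that $p=(\caK-\caK_\omega)p$. Since $\phi'(t)=\ii\phi(t)\sum_j j\nu_j\ee^{\ii jt}$, integration by parts shows that $f$ satisfies the same equation up to a boundary term. Subtracting the two equations, we get
\begin{equation}\label{recursion}
\caE=(\caK-\caK_\omega)\caE+\beta,\qquad
\beta(k)=\frac1{2\pi\ii k}\Big[\phi(t)\ee^{-\ii kt}\Big]_{t=-t_0}^{t=t_0}.
\end{equation}
Let $\Delta h(k)=h(k+1)-h(k)$, and for $0\le i\le2$ and $1\le a\le3$ put
\[
\|h\|_{i,a}=\max_{0\le l\le i}\ \sup_{k\ge a\alpha}\ \alpha^l|\Delta^lh(k)| .
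\]
By the product rule, multiplication by $1/k$ has norm $\caO(1/\alpha)$ in each of these seminorms. Put $w_j=j\mu_j$ for $1\le j\le\alpha$ and $w_0=w_{\alpha+1}=0$. Since $w_j$ increases for $j\le\alpha$,
\[
\Delta\sum_{j=1}^\alpha w_jh(k-j)=\sum_{j=0}^\alpha(w_{j+1}-w_j)h(k-j),\qquad\sum_{j=0}^\alpha|w_{j+1}-w_j|=2w .
\]
Thus $\caK$ gains one difference. By \eqref{mass}, $\sum_j j\omega_j\mu_j\lesssim w\sqrt v$. Altogether,
\[
\|\caK h\|_{i+1,a+1}\lesssim w\|h\|_{i,a},\qquad
\|\caK_\omega h\|_{i,a+1}\lesssim w\frac{\sqrt v}{\alpha}\|h\|_{i,a}.
\]
We have $\|\caE\|_{0,1}\le\eta/\alpha$ by (a), and $\|\beta\|_{2,1}\le\eta/\alpha$ by \eqref{major}. Applying \eqref{recursion} twice gives $\caE=\caE_2+\caE_1+\caE_0$ for $k\ge3\alpha$, where
\[
\caE_2=\caK^2\caE+(\caK-\caK_\omega)\beta+\beta,\qquad
\caE_1=-(\caK\caK_\omega+\caK_\omega\caK)\caE,\qquad
\caE_0=\caK_\omega^2\caE .
\]
The bounds above show that $\|\caE_i\|_{i,3}\le\eta\,\alpha^{-1}(\sqrt v/\alpha)^{2-i}$. Take $A_0=\caE_2(k_0)+\caE_1(k_0)$ and $A_1=\Delta\caE_2(k_0)$. The error is then at most $\eta\,\alpha^{-3}\big((k-k_0)^2+|k-k_0|\sqrt v+v\big)$, as required.
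\end{proof}

By Lemmas~\ref{lem:smooth} and \ref{lem:rest}(a),
\begin{equation}\label{llt}
\sqrt{2\pi}\,s\,p(k)=\exp\Big(-\frac{(k-n+m)^2}{2s^2}\Big)+\caO(u^{-1/2})\qquad(k\ge\alpha).
\end{equation}
The case $\omega=0$, $k=n$ gives
\begin{equation}\label{P}
\sqrt{2\pi}\,\sigma P=1+\caO(u^{-1/2}).
\end{equation}
We can now expand the density \eqref{density}.

\begin{prop}\label{prop:main}
Let $\omega$ be admissible. There is a number $\tau=\frac1{2n}\big(1+\caO(\kappa+1/\log u)\big)$ such that
\[
\bbE\Big|L-1-\tau W+\frac{W^2-v}{2\sigma^2}\Big|\lesssim\kappa\big(\sqrt\kappa+u^{-1/2}\big).
\]
\end{prop}

\begin{proof}
We have $n-m=\sum j\nu_j\ge s^2/\alpha\gtrsim n$. So $T>n-4\alpha$ implies $W\gtrsim n$ and $W\ge\alpha$. By Lemma~\ref{lem:poisson}(a), $\bbE W^4\lesssim v\sigma^2$, and hence
\[
\bbP[T>n-4\alpha]\lesssim v\sigma^2/n^4\le\kappa/u^2 .
\]
Let $\mathcal B=\{T>n-3\alpha\}$. The size-bias identity gives
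\begin{align*}
(n-3\alpha)\,\bbE[p(n-T);\mathcal B]&\le\bbE[T;\ T+T'=n,\ \mathcal B]\\
&\le\sum_j j\omega_j\mu_j\,\bbP[T+T'=n-j,\ T>n-4\alpha]\le w\,\bbP[T>n-4\alpha].
\end{align*}
Since $w\lesssim u\log u$, $n\asymp\sigma\sqrt u$ and $|F|\lesssim1/\sigma$, it follows that
\begin{equation}\label{tail}
\bbE\big[p(n-T)+|F(W)|;\mathcal B\big]\lesssim\frac{\kappa}{u\sigma}.
\end{equation}

Apply Lemma~\ref{lem:rest}(b) with $k_0=n-\lfloor m\rfloor$ and $k=n-T$. Then $k-k_0=-W-\{m\}$, and the fractional part satisfies $\{m\}^2\le m\le v$. With $A=A_0-A_1\{m\}$ we get
\[
|p(n-T)-F(W)-A+A_1W|\le\eta\,\alpha^{-3}(W^2+v)\qquad\text{outside }\mathcal B .
\]
On $\mathcal B$ we have $W\ge\alpha$, so $|A|+|A_1W|\le\eta\,\alpha^{-3}W^2$. Since $\eta\,\alpha^{-3}v\lesssim\kappa/(u\sigma)$, these bounds and \eqref{tail} give
\[
\bbE|p(n-T)-F(W)-A+A_1W|\lesssim\frac\kappa{u\sigma}.
\]
Now expand $F$ to second order at $0$. By Lemma~\ref{lem:poisson}(a) and the Cauchy--Schwarz inequality, $\bbE|W|^3\lesssim v(\sqrt v+\alpha)$. Therefore
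\[
p(n-T)=F(0)+A+(F'(0)-A_1)W+\tfrac12F''(0)W^2+R,\qquad
\bbE|R|\lesssim\frac\kappa\sigma\big(\sqrt\kappa+u^{-1/2}\big).
\]
Subtracting the expectation and dividing by $P$, we obtain
\[
L-1=\tau W+\frac{F''(0)}{2P}(W^2-v)+\frac{R-\bbE R}{P},\qquad\tau=\frac{F'(0)-A_1}{P}.
\]
We have $s=\sigma(1+\caO(\kappa))$ and $\lambda=\sum j^3\mu_j+\caO(\alpha v)$. So Lemmas~\ref{lem:saddle} and \ref{lem:smooth} and \eqref{P} give the stated value of $\tau$, as well as $F''(0)/P=-\sigma^{-2}(1+\caO(\kappa+u^{-1/2}))$. Since $\bbE|W^2-v|\le2v$, the proposition follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Note that $\sqrt v/n\asymp\sqrt{\kappa/u}$ for $u\ge u_0$. So for admissible $\omega$, Proposition~\ref{prop:main} shows that the distance between $(C_j^\omega)$ and $(Y_j^\omega)$ is
\begin{equation}\label{upper}
\tfrac12\,\bbE|L-1|\lesssim\kappa+\sqrt{\kappa/u}.
\end{equation}
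The next lemma supplies the corresponding lower bound.

\begin{lem}\label{lem:lower}
Let $u\ge u_0$, and suppose that $B=\{1,\dots,b\}$ or that $v_B\ge\alpha^2$. Then $d_B^*\gtrsim\kappa_B$. If $B=\{1,\dots,b\}$ with $b\ge2$, and $\alpha\ge\log n$, then the same lower bound holds for the distance from any product measure.
\end{lem}

\begin{proof}
Let $c_1>0$ be a small constant, to be fixed at the end. Until then the implied constants do not depend on it. Take $\omega=\theta\one_B$ with $\theta=\min\{\frac12,c_1/\kappa_B\}$. This is admissible, and $\kappa=\min\{\kappa_B/2,c_1\}$. We have $v\gtrsim(\max B)^2$. Indeed, if $\theta=\frac12$ this follows from the hypothesis and \eqref{mass}, and otherwise $v=c_1\sigma^2\ge\alpha^2$ for large $u$.

Let $Q$ be the comparison law. We colour each marked cycle red or blue. For the first claim the colour is chosen by a fair coin, and for the second it is the parity of the length. In both cases the red counts are independent of the blue counts under $Q$. In the Poisson model $W=W^{(1)}+W^{(2)}$ splits into independent red and blue parts, each of variance $\asymp v$. In the second case this holds because $x$ is bounded, so that consecutive terms $j^2\mu_j$ are comparable. By Lemma~\ref{lem:poisson}(a), $\bbE|W^{(i)}|\gtrsim\sqrt v$.

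Let $g_i=\sgn W^{(i)}-\bbE\sgn W^{(i)}$, viewed as a function of the counts of colour $i$. Then $|g_i|\le2$, $\bbE g_i=0$ and $\bbE[g_iW^{(i)}]=\bbE|W^{(i)}|$. The coloured counts of the permutation have density $L$, so Proposition~\ref{prop:main} gives
\[
\bbE[Lg_1g_2]=-\frac{\bbE|W^{(1)}|\;\bbE|W^{(2)}|}{\sigma^2}+\caO\big(\kappa(\sqrt\kappa+u^{-1/2})\big).
\]
By \eqref{upper}, $|\bbE[Lg_1]\,\bbE[Lg_2]|\lesssim\kappa^2+\kappa/u$. If $c_1$ is small and $u$ is large, the covariance of $g_1$ and $g_2$ for the permutation thus has absolute value $\gtrsim\kappa$. Under $Q$ it is zero. As the $g_i$ are bounded, the distance is $\gtrsim\kappa\ge\min\{\frac12,c_1\}\kappa_B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order} for \texorpdfstring{$u\ge u_0$}{large u}}\label{sec:large}
We first treat $\hat d_b$. Let $b\le\alpha-2$. By Lemma~\ref{lem:lower}, $\hat d_b\ge d_b^*\gtrsim\kappa_b$. This settles the case where $\kappa_b$ exceeds a small constant. Otherwise $\one_{\{1,\dots,b\}}$ is admissible by Lemma~\ref{lem:adm}(a), and \eqref{upper} is the upper bound. Moreover $\tau\ge1/(4n)$ and $\bbE|W_b|\asymp\sqrt{v_b}$, so Proposition~\ref{prop:main} gives $\sqrt{\kappa_b/u}\lesssim\hat d_b+\kappa_b\lesssim\hat d_b$.

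If $b\ge\alpha-1$, we use that $\sum_{j<\alpha}jC_j\equiv n\pmod\alpha$. Given the other $Y_j$, the same congruence confines $Y_1$ to one residue class modulo $\alpha$. Since $\bbE Y_1\ge\vartheta$, this has probability bounded away from $1$. Thus $\hat d_b\asymp1$.

We turn to $d_b$. Put $z=b\log x$, and let $\Pi_b$ be the distance between $(Y_j)_{j\le b}$ and $(Z_j)_{j\le b}$. Suppose that $z\le K$ and that $u$ is large in terms of $K$. Then $b\le\alpha/3$, so $b\le\alpha-2$. Also $v_b\lesssim b^2$. With constants depending on $K$, we obtain
\begin{equation}\label{compare}
|d_b-\Pi_b|\le\hat d_b\lesssim b/n\lesssim z/u .
\end{equation}
Lemma~\ref{lem:poisson}, with $\lambda_j=\vartheta/j$ and $\tau=\log x$, now gives
\begin{equation}\label{small}
d_b=\tfrac12\log x\;\bbE|U_b-\vartheta b|+\caO(z^2+z/u),\qquad\bbE|U_b-\vartheta b|\asymp b .
\end{equation}
Hence there is a constant $z_0>0$ such that $d_b\asymp z$ for $z\le z_0$. If $\log x\le z_0<z$, then $d_b\ge d_{\lfloor z_0/\log x\rfloor}\gtrsim1$. If $\log x>z_0$, take $\omega=\frac12\one_{\{1\}}$. By \eqref{kappa} and \eqref{upper}, the number of marked fixed points is within distance $\caO(1/\log u)$ of $\Poi(\vartheta x/2)$. That law has distance $\gtrsim1$ from $\Poi(\vartheta/2)$, so again $d_b\gtrsim1$. Thus $d_b\asymp\min\{1,z\}$, and $z\asymp b\log(2u)/\alpha$ by Lemma~\ref{lem:saddle}.\qed

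\subsection{Proof of Theorem \ref{thm:classical}}
We have $z=b\log x\sim b\log(u)/\alpha$, so (a) follows from \eqref{small}. In case (b), \eqref{compare} gives $d_b=\Pi_b+o(1)$. For fixed $b$ this is the claim, because $x\to\ee^{c/b}$. For $b\to\infty$ we use
\[
\Pi_b=\bbE\Big(1-\exp\Big(U_b\log x-\vartheta\sum_{j\le b}\frac{x^j-1}{j}\Big)\Big)_+ .
\]
The sum is a Riemann sum for $I(c)$. For the same reason the Laplace transform of $U_b/b$ converges to that of $X$. Bounded convergence gives (b).

In case (c), let $b'=\min\{b,\lfloor\alpha/2\rfloor\}$ and $\omega=\frac12\one_{(b'/2,\,b']}$. Then $b'\log x\to\infty$, and $\kappa\to0$ by \eqref{kappa}. By \eqref{upper}, the number of marked cycles is within distance $o(1)$ of a Poisson variable with mean at least $\vartheta x^{b'/2}/4\to\infty$. For the $Z_j$, the corresponding number has mean at most $\vartheta/2$. Hence $d_b\to1$.\qed

\subsection{Proof of Theorem \ref{thm:tilted}}
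By Lemma~\ref{lem:saddle}, $\kappa_b\to t=\ee^{-c}$. Suppose that $t=0$. In Proposition~\ref{prop:main} we then have $\tau\sim1/(2n)$ and $\sigma^2\sim n\alpha$, so
\[
\hat d_b=\frac1{4n\alpha}\,\bbE\big|W_b^2-\alpha W_b-v_b\big|+o\big(\kappa_b+\sqrt{\kappa_b/u}\big).
\]
The error is $o(\hat d_b)$ by Section~\ref{sec:large}. If $v_b=o(\alpha^2)$, then $\bbE|W_b^2-v_b|\le2v_b=o(\alpha\,\bbE|W_b|)$. If $v_b/\alpha^2\to\infty$, then $\alpha\,\bbE|W_b|=o(v_b)$. In that case $W_b/\sqrt{v_b}$ has bounded fourth moments and converges in law to a standard normal variable $\mathcal G$, since $\sum_{j\le b}j^3\mu_j\le\alpha v_b=o(v_b^{3/2})$. As $\bbE|\mathcal G^2-1|=4/\sqrt{2\pi\ee}$, part (a) follows.

For (b), consider markings $\omega$ that are $\delta$-admissible for a fixed $\delta$ and satisfy $\kappa\to t'\in(0,1)$. As before, $W/\sqrt v$ converges in law to $\mathcal G$. Also $\bbP[n-T<\alpha]\to0$, because $n-m\gtrsim n$. By \eqref{llt} and \eqref{P}, $L$ converges in law to
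\[
(1-t')^{-1/2}\exp\Big(-\frac{t'\mathcal G^2}{2(1-t')}\Big).
\]
This is the density of $\mathcal N(0,1-t')$ with respect to $\mathcal N(0,1)$, evaluated at $\mathcal G$. Hence $\bbE(1-L)_+\to D(t')$. If $t<1$, Lemma~\ref{lem:adm}(b) allows us to take $\omega=\one_{\{1,\dots,b\}}$. If $t=1$, we take $\omega=(1-\delta)\one_{\{1,\dots,b\}}$. This gives $\liminf\hat d_b\ge D(1-\delta)$, and we let $\delta\to0$.\qed

\subsection{Proofs of Theorem \ref{thm:bounded} and of Theorem \ref{thm:order} for bounded \texorpdfstring{$u$}{u}}
In this subsection $\vartheta=1$ and $u\le K$ for a fixed $K$, on which the constants may depend. All the distances are positive, so we may assume that $n$ is large. We have $x\ge1$, and a Riemann sum shows that $\alpha\log x=\xi(u)+o(1)$. In particular $\kappa_b\asymp b^2/n^2$. So Theorem~\ref{thm:order}(a) amounts to $d_b\asymp\hat d_b\asymp b/n$.

The monotonicity of $r$ in the next lemma is known \cite{Hi}; we include a proof.

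\begin{lem}\label{lem:dickman}
For every $u\ge1$ we have $r(u)>\xi(u)$.
\end{lem}

\begin{proof}
Put $r=0$ on $[0,1)$, so that $\rho(t)=\exp(-\int_0^tr)$. On $[1,2]$ the function $r(t)=1/(t(1-\log t))$ is strictly increasing. The identity $t\rho(t)=\int_{t-1}^t\rho$ gives $1/r(t)=\int_0^1\rho(t-1+y)/\rho(t-1)\,\dd y$. For $t\ge2$, with the right derivative at $t=2$, it follows that
\[
\frac{r'(t)}{r(t)^2}=\int_0^1\big(r(t-1+y)-r(t-1)\big)\frac{\rho(t-1+y)}{\rho(t-1)}\,\dd y .
\]
The right side is continuous, and it is positive as long as $r$ increases strictly on $[1,t]$. It therefore has no first zero, and $r$ increases strictly on $[1,\infty)$. Consequently
\[
u=\int_0^1\frac{\rho(u-y)}{\rho(u)}\,\dd y<\int_0^1\ee^{r(u)y}\,\dd y.\qedhere
\]
\end{proof}

Let $\bbP_k$ be the uniform measure on permutations of $k$ points, and let $a_k$ be the $\bbP_k$-probability that no cycle is longer than $\alpha$. We use Goncharov's theorem, which is contained in \cite[Theorem 4]{MP16}: as $\alpha\to\infty$,
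\begin{equation}\label{goncharov}
a_k=\rho(k/\alpha)+o(1)\qquad\text{uniformly for }0\le k\le K\alpha .
\end{equation}
Define
\[
q_k=\ee^{H_b}\,[z^k]\exp\Big(\sum_{b<j\le\alpha}\frac{z^j}{j}\Big),
\]
with $q_k=0$ for $k<0$, and write $U=U_b$. Consider a uniform permutation of $k$ points with no cycle longer than $\alpha$. By Cauchy's formula, its counts $(C_j)_{j\le b}$ have density $q_{k-U}/a_k$ with respect to $(Z_j)_{j\le b}$. In particular $\bbE\,q_{k-U}=a_k$.

\smallskip\noindent\emph{Upper bound.}
We have $kq_k=\sum_{b<j\le\alpha}q_{k-j}$ and $q_0=\ee^{H_b}\le\ee b$. By induction, $q_k\le q_0/(b+1)\le\ee$ for $k\ge1$. Subtracting the recursions for $k$ and $k-1$ gives
\begin{equation}\label{qdiff}
k(q_{k-1}-q_k)=q_{k-\alpha-1}+q_{k-1}-q_{k-b-1}.
\end{equation}
When we sum over $k$, the value $q_0$ occurs at most three times on the right. Hence
\begin{equation}\label{qlip}
|q_{k-h}-q_k|\lesssim(h+b)/k\qquad(0\le h\le k/2).
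\end{equation}
Under $\bbP_k$, the joint factorial moments of the $C_j$ are at most those of the $Z_j$ \cite[Lemma 1.1]{ABT}. Since $\bbE U^2\le2b^2$, we get
\begin{equation}\label{qtail}
\bbE[q_{k-U};U>k/2]\le\bbP_k\Big[\sum_{j\le b}jC_j>k/2\Big]\le\frac{8b^2}{k^2},\qquad
\bbP[U>k/2]\le\frac{8b^2}{k^2}.
\end{equation}
So $\bbE|q_{k-U}-q_k|\lesssim b/k$ for $b\le k\le n$. It follows that
\begin{equation}\label{qa}
q_k=a_k+\caO(b/k),\qquad d_b=\frac{\bbE|q_{n-U}-a_n|}{2a_n}\lesssim\frac bn .
\end{equation}
By Lemma~\ref{lem:poisson}(b), the density $M$ of $(Y_j)_{j\le b}$ with respect to $(Z_j)_{j\le b}$ satisfies
\begin{equation}\label{M}
\bbE|M-1-(U-b)\log x|\lesssim(b\log x)^2 .
\end{equation}
Thus $\Pi_b\lesssim b\log x\lesssim b/n$, and $\hat d_b\le d_b+\Pi_b\lesssim b/n$.

\smallskip\noindent\emph{Asymptotics.}
Let $b=o(n-\alpha)$ and fix $A\ge1$. For $n-Ab<k\le n$, the three indices on the right of \eqref{qdiff} are of larger order than $b$. By \eqref{qa} and \eqref{goncharov}, the right side is $\rho(u-1)+o(1)$, uniformly in these $k$. Hence
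\[
R:=q_{n-U}-q_n-\rho(u-1)U/n
\]
is $o(b/n)$ on the event $U\le Ab$. By \eqref{qlip} and \eqref{qtail},
\[
\bbE[|R|;U>Ab]\lesssim\frac{\bbE[U;U>Ab]}{n}+\frac{b^2}{n^2}\lesssim\frac b{An}+\frac{b^2}{n^2}.
\]
As $A$ is arbitrary, $\bbE|R|=o(b/n)$. We subtract the expectation of $q_{n-U}$ and divide by $a_n\sim\rho(u)$. Since $\rho(u-1)/(n\rho(u))=r(u)/\alpha$, this gives
\[
\bbE\Big|\frac{q_{n-U}}{a_n}-1-\frac{r(u)}{\alpha}(U-b)\Big|=o(b/n).
\]
By Lemma~\ref{lem:dickman} and continuity, $r-\xi$ is bounded away from zero on $[1,K]$. Theorem~\ref{thm:bounded} now follows from \eqref{M} and \eqref{absU}.

\smallskip\noindent\emph{Lower bound for $b\le n-\alpha$.}
Let $\tilde d$ denote either $d$ or $\hat d$, and suppose that $\varepsilon_n=n\tilde d_b/b\to0$ along some sequence of parameters. After passing to a subsequence, $n-\alpha$ either tends to infinity or is constant.

In the first case, $b'=\lceil\sqrt{\varepsilon_n}\,b\rceil\le b$ is $o(n-\alpha)$, and $\tilde d_{b'}\le\tilde d_b\le\sqrt{\varepsilon_n}\,b'/n$. This contradicts Theorem~\ref{thm:bounded}.

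In the second case let $k=n-\alpha\ge b$. The definition of $x$ gives
\begin{equation}\label{xnear}
x-1\le2(n-\alpha)/\alpha^2 .
\end{equation}
So $\bbP[Y_1=k]$, $\bbP[Z_1=k]$ and $\bbP_n[C_1=k]$ all equal $\ee^{-1}/k!+\caO(n^{-2})$. A permutation with a cycle longer than $\alpha$ has fewer than $k$ fixed points. Therefore
\[
\bbP_{n,\alpha}[C_1=k]=\bbP_n[C_1=k]/a_n\ge(1+1/n)\,\bbP_n[C_1=k].
\]
Hence $\liminf n\tilde d_1>0$, which is again a contradiction. This proves Theorem~\ref{thm:order}(a).

\smallskip\noindent\emph{The case $b>n-\alpha$.}
Here $\alpha>n/2$. The distance between $\bbP_{n,\alpha}$ and $\bbP_n$ is $1-a_n=\sum_{\alpha<j\le n}1/j\lesssim(n-\alpha)/n$. By \eqref{xnear}, also $\Pi_b\lesssim b\log x\lesssim(n-\alpha)/n$. Thus $|\tilde d_b-d_b^{\rm free}|\lesssim(n-\alpha)/n$. If $n>\alpha$, part (a) gives $\tilde d_b\ge\tilde d_{n-\alpha}\gtrsim(n-\alpha)/n$. These two estimates prove Theorem~\ref{thm:order}(b).\qed

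\subsection{Proof of Theorem \ref{thm:best}}
The lower bounds are contained in Lemma~\ref{lem:lower}. For the upper bound we may assume that $\kappa_b\le c_0$, so that $\omega=\one_{\{1,\dots,b\}}$ is admissible. Take $\tau$ from Proposition~\ref{prop:main}, and let $M$ be the density of $\bigotimes_{j\le b}\Poi(\mu_j\ee^{\tau j})$ with respect to $(Y_j)_{j\le b}$. We have $\tau^2v_b\lesssim\kappa_b/u$ and $b^2\lesssim v_b$. Proposition~\ref{prop:main} and Lemma~\ref{lem:poisson}(b) therefore give
\[
2d_b^*\le\bbE|L-M|\le\bbE|L-1-\tau W_b|+\bbE|M-1-\tau W_b|\lesssim\kappa_b .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:sets}}
The bound on $\hat d_B$ is trivial if $\kappa_B>c_0$. Otherwise it follows from Lemma~\ref{lem:adm}(a) and \eqref{upper}. Now let $u\to\infty$. Then $\kappa_B\to0$ implies $\hat d_B\to0$, which implies $d_B^*\to0$. If $\kappa_B$ is bounded away from zero along a subsequence, then eventually $v_B\ge\alpha^2$ along it, and Lemma~\ref{lem:lower} shows that $d_B^*\not\to0$. So the first three statements are equivalent. Finally, with $\omega=0$, the size-bias identity and \eqref{llt} give
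\[
\bbE_{n,\alpha}[C_j]=\mu_j\frac{p(n-j)}{p(n)}=\mu_j\big(1+\caO(u^{-1/2})\big)\qquad(1\le j\le\alpha).
\]
By \eqref{kappa}, the fourth statement is therefore equivalent to $\kappa_B\to0$.\qed

\end{document}
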